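\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{A direct proof of the sharp local estimates\\
for the Szeg\H{o}--Weinberger profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fall and Weth determined how scalar curvature affects the largest value of the
first nontrivial Neumann eigenvalue among domains of given volume in a small
geodesic ball. We give a short proof of their theorem. One expansion of a
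quadratic form yields both bounds: the lower bound through the spectral gap of
the unit ball, and the upper bound through a pointwise inequality. We need no
quantitative Szeg\H{o}--Weinberger inequality, no convergence of domains or
eigenfunctions, and no integral formula for Bessel functions. We also show that
the original lower bound is false for domains which almost fill the ball, unless
the Ricci tensor is isotropic at the center. We prove it outside a range of
volumes whose length has the optimal order.
\end{abstract}

\section{Introduction}

Consider a complete Riemannian manifold $(\M,g)$ of dimension $N\ge2$, with scalar
curvature $S$. All domains $\Omega\subset\M$ in this paper are bounded and regular.
The first nontrivial Neumann eigenvalue of $-\Delta_g$ on $\Omega$ is
\begin{equation}\label{var}
\mu_2(\Omega,g)=\min\Big\{\frac{\int_\Omega|\nabla u|_g^2\,dv_g}{\int_\Omega u^2\,dv_g}\::\:
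u\in H^1(\Omega)\setminus\{0\},\ \int_\Omega u\,dv_g=0\Big\},
\end{equation}
and the \emph{Szeg\H{o}--Weinberger profile} of an open set $\mathcal A\subset\M$ is
\[
SW_{\mathcal A}(v)=\sup\{\mu_2(\Omega,g):\Omega\subset\mathcal A,\ |\Omega|_g=v\},
\qquad 0<v<|\mathcal A|_g .
\]
Let $B\subset\R^N$ be the unit ball. The theorem of Szeg\H{o} \cite{Sz} and
Weinberger \cite{W} says that
\[
SW_{\R^N}(v)=\frac{\mu}{s^2},\qquad\text{where}\quad
\mu:=\mu_2(B),\quad s=s(v):=\Big(\frac{v}{|B|}\Big)^{1/N}.
\]
For versions in space forms and rank one symmetric spaces, see \cite{AB,AS}.
The eigenspace of $\mu$ is spanned by the $N$ functions $\vp(|x|)x_i/|x|$. We
normalize $\vp$ by $|B|\int_0^1\vp^2t^{N-1}dt=1$ and put $m:=|B|\vp(1)^2$.

Fall and Weth \cite[Theorem 1.1]{FW} found the first curvature correction to the
profile near a point of an arbitrary manifold. Our purpose is to prove their
result in a simpler way. In stating it, we write
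$Z_p=\Ric_p-\frac{S(p)}{N}g_p$ for the traceless Ricci tensor at $p$, and
$\|Z_p\|$ for its operator norm.

\begin{thm}\label{main}
Let $y_0\in\M$, $V(r):=|B_g(y_0,r)|_g$, and
\begin{equation}\label{gamma}
\gamma_N:=\frac1{3N(N+2)}+\frac{N-2-m}{6N\mu}
=\frac1{3N(N+2)}+\frac{N-2}{6N\mu}-\frac1{3N(\mu-N+1)} .
\end{equation}
\begin{itemize}
\item[(i)] As $v\to0$,
\[
\frac{SW_\M(v)}{SW_{\R^N}(v)}\ge1-\gamma_NS(y_0)s^2+O(s^3).
\]
\item[(ii)] For each $\e>0$ there is $r_\e>0$ such that, whenever $0<r\le r_\e$,
\begin{align}
\frac{SW_{B_g(y_0,r)}(v)}{SW_{\R^N}(v)}&\le1-(\gamma_NS(y_0)-\e)s^2
&&\text{for }0<v<V(r),\label{up}\\
\frac{SW_{B_g(y_0,r)}(v)}{SW_{\R^N}(v)}&\ge1-(\gamma_NS(y_0)+\e)s^2
&&\text{for }0<v<(1-\|Z_{y_0}\|r^2)V(r).\label{low}
\end{align}
If $B_g(y_0,r)$ is replaced by the geodesic ellipsoid $E_r$ defined in
\eqref{ell}, both inequalities hold for all $0<v<|E_r|_g$.
\item[(iii)] $-\frac{2}{3N(N-1)}<\gamma_N<0$. In particular, $\gamma_N\to0$ as $N\to\infty$.
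\end{itemize}
\end{thm}

This contains every assertion of \cite[Theorem 1.1]{FW} with one exception:
there, \eqref{low} is claimed for all $0<v<V(r)$. The two ranges agree if
$Z_{y_0}=0$, for example on surfaces and on Einstein manifolds. In general the
larger range cannot be proved, because the claim is false. The lower bound comes
from ellipsoids, and these do not fit into the ball when $v$ is very close to
$V(r)$. The next result shows that no other domains can replace them, so that an
interval of relative length comparable to $r^2$ has to be left out.

\begin{pro}\label{fail}
Suppose that $Z_{y_0}\ne0$.
\begin{itemize}
\item[(i)] There are $\e_0,\delta,r_0>0$ such that the inequality in \eqref{low}
fails whenever $\e<\e_0$, $r<r_0$ and $(1-\delta r^2)V(r)<v<V(r)$.
\item[(ii)] If moreover $S$ does not have a local maximum at $y_0$, then for small
$\e>0$ there is no radius $r$ for which the inequalities in \eqref{up} and
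\eqref{low} both hold on all of $(0,V(r))$.
\end{itemize}
\end{pro}

Both hypotheses hold on $\Sigma\times\R^{N-2}$, $N\ge3$, over any point of a closed
surface $\Sigma$ where the Gauss curvature and its differential are nonzero. The
comparison principle of \cite{FW} now takes the following form. It is immediate
from Theorem~\ref{main} with $2\e<|\gamma_N|(S_2(y_2)-S_1(y_1))$.

\begin{cor}
For $i=1,2$, let $y_i$ be a point of a complete $N$-dimensional manifold
$(\M_i,g_i)$ with scalar curvature $S_i$, and let $V_i(r)=|B_{g_i}(y_i,r)|_{g_i}$.
If $S_1(y_1)<S_2(y_2)$ and $r$ is small, then
\[
SW_{B_{g_1}(y_1,r)}(v)<SW_{B_{g_2}(y_2,r)}(v)\qquad\text{for }
0<v<\min\{V_1(r),(1-\|Z_{y_2}\|r^2)V_2(r)\}.
\]
\end{cor}

Results of this type were first obtained for the isoperimetric profile \cite{D1}
and the Faber--Krahn profile \cite{D2,F}. For the Neumann problem, the only
earlier proof we know is that of \cite{FW}. Its upper bound is obtained by
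contradiction. The stability theorem of Brasco and Pratelli \cite{BP} shows that
rescaled almost maximizers are close to balls, a second argument locates the
centers of these balls, and one then passes to the limit in the curvature terms.
The later treatment of the Steklov problem in \cite{FW2} also goes through a
stability theorem.

Our main observation is that nothing needs to be known about the shape of the
domain. We combine the numerator and denominator of Weinberger's quotient into
one integrand. At scale $\rho$ this integrand is uniformly $O(\rho^2)$-close to a
radial function with negative derivative. Replacing the domain by a ball can
therefore cause a loss only in a shell of width $O(\rho^2)$, and the total loss
$O(\rho^4)$ is negligible. This is inequality \eqref{key} below.

The other parts also become shorter. The spectral gap of $B$ replaces the
convergence of eigenfunctions, and no separate eigenvalue expansion on geodesic
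balls is needed. The curvature terms are computed once, for both bounds. A
Rellich identity replaces both the Bessel integral behind \eqref{gamma} and the
radial integrals for the ellipsoid. Finally, the sign of $\gamma_N$ follows in all
dimensions at once from $\mu\le N+2$ and $m>N$.

Several ingredients are borrowed. The ellipsoids are, to the relevant order,
those of Fall and Weth, who also found the coefficients in Lemma~\ref{form}. The
trial functions and the radial monotonicity are due to Weinberger \cite{W}.
Inequality \eqref{key} is a perturbed form of the bathtub principle
\cite[Theorem 1.14]{LL}, and strict radial monotonicity is also what underlies
\cite{BP}. Finding a center of mass by minimization is a known device; see
\cite{K,L} and \cite[Lemma 4.3]{YZ}. The multiplier in Lemma~\ref{ids} goes back to
Rellich \cite{R}, and the proof of Proposition~\ref{lower} is standard first order
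perturbation theory.

Section~\ref{s2} contains the Euclidean facts, including part (iii) of the theorem.
The lower and upper eigenvalue bounds are proved in Sections~\ref{s3} and~\ref{s4}.
In Section~\ref{s5} we express them in terms of the volume and prove
Proposition~\ref{fail}.

\section{Preliminaries and notation}\label{s2}

We use the classical description of the eigenspace of $\mu$ (see \cite{W}). It has
dimension $N$, its elements are smooth on $\overline B$, and
\begin{equation}\label{ode}
\vp''+\frac{N-1}{t}\vp'+\Big(\mu-\frac{N-1}{t^2}\Big)\vp=0,\qquad
\vp(0)=\vp'(1)=0,\qquad \vp'>0\text{ on }[0,1).
\end{equation}
Let $G(t)=\vp(\min\{t,1\})$. For $a\in\R^N$ define the Lipschitz function
\[
f_a(x)=G(|x|)\frac{a\cdot x}{|x|},\qquad x\in\R^N,
\]
and write $f_i$ when $a$ is the $i$-th coordinate vector. Then $f_1,\dots,f_N$ are
orthonormal in $L^2(B)$. We put $L_a=|\nabla f_a|^2-\mu f_a^2$, so that
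$\int_BL_a\,dx=0$.

\begin{lem}\label{ids}
Let $|a|=1$, let $A$ be a symmetric matrix, and set
$b=\frac{m}{N+2}(\tr A+2Aa\cdot a)$. Then
\begin{align}
\int_B(Ax\cdot x)L_a\,dx&=\tr A-b,\label{green}\\
2\int_BA\nabla f_a\cdot\nabla f_a\,dx&=(\mu+1)b-m\tr A.\label{rellich}
\end{align}
\end{lem}

\begin{proof}
Write $u=f_a$. From
$\int_{\partial B}x_ix_jx_kx_l\,d\sigma=\frac{|B|}{N+2}
(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$
we get
\[
\int_{\partial B}(Ax\cdot x)u^2\,d\sigma=b,\qquad
\int_{\partial B}Ax\cdot x\,d\sigma=|B|\tr A.
\]
Since $L_a=\frac12\Delta(u^2)$ in $B$ and $\partial_\nu u=0$, Green's formula gives
\eqref{green}. For \eqref{rellich}, integrate
\[
\dv\big(2(Ax\cdot\nabla u)\nabla u-L_a\,Ax\big)=2A\nabla u\cdot\nabla u-L_a\tr A
\]
over $B$, and use that $\partial_\nu u=0$ and $L_a=\vp(1)^2-(\mu+1)u^2$ on $\partial B$.
\end{proof}

\begin{lem}\label{const}
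We have $\mu>N-1$ and $N<m\le N+2$. The two expressions in \eqref{gamma} are equal,
and $-\frac2{3N(N-1)}<\gamma_N<0$.
\end{lem}

\begin{proof}
With $A=I$, \eqref{rellich} reads $2\mu=m(\mu-N+1)$. This gives $\mu>N-1$ and the
equality in \eqref{gamma}. By \eqref{ode}, $(t^{N+1}(\vp/t)')'=-\mu t^N\vp<0$, so
$\vp/t$ decreases. Hence $t\vp(1)\le\vp(t)<\vp(1)$ on $(0,1)$, and the normalization
of $\vp$ yields $\frac m{N+2}\le1<\frac mN$. The trial function $x_1$ shows that
$\mu\le N+2$. Therefore
\[
6N\mu\gamma_N=\frac{2\mu}{N+2}+N-2-m\in(-4,0),
\]
and the last claim follows from $\mu>N-1$.
\end{proof}

Next, $\sum_i(|\nabla f_i|^2-\mu f_i^2)=H(|x|)$, where
$H=(G')^2+(N-1)G^2/t^2-\mu G^2$ is continuous on $(0,\infty)$. Using \eqref{ode} for
$t<1$ and $G'=0$ for $t>1$, we find
\begin{equation}\label{H}
H'=-4\mu GG'-\frac{2(N-1)}{t^3}(tG'-G)^2<0 .
\end{equation}
This expression is continuous and negative also at $t=1$, so $H\in C^1(0,\infty)$
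and \eqref{H} holds for all $t>0$.

From now on $y_0$ is fixed, $p$ lies in a compact neighborhood of $y_0$, and the
radii $r,\rho$ are small. The constants $c,C>0$ and those implied by $O(\cdot)$
depend only on $(\M,g)$ and $y_0$. We identify $T_p\M$ with $\R^N$ by an orthonormal
basis, and bilinear forms with matrices. In normal coordinates at $p$
(see \cite[\S II.8]{C}),
\begin{equation}\label{normal}
g^{-1}(x)=I+\tfrac13\cR(x)+O(|x|^3),\qquad
dv_g=\big(1-\tfrac16\Ric_p(x,x)+O(|x|^3)\big)dx .
\end{equation}
Here $\cR(x)$ is the Jacobi operator $\xi\mapsto R_p(\xi,x)x$. It is symmetric,
$\cR(x)x=0$, and for each $a$ the quadratic form $x\mapsto\cR(x)a\cdot a$ has trace
$\Ric_p(a,a)$.

\section{A lower bound for $\mu_2$ on small geodesic ellipsoids}\label{s3}

Given $p$, $\rho$ and a traceless symmetric matrix $D$, let
\begin{equation}\label{chart}
F(x)=\exp_p\big(\rho\,e^{\rho^2D}x\big),\qquad h=\rho^{-2}F^*g .
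\end{equation}
Only $D=0$ and the matrix in \eqref{ell} will occur. Since $\det e^{\rho^2D}=1$,
\eqref{normal} gives, on $B$,
\begin{equation}\label{h}
h^{-1}=I+\rho^2\big(\tfrac13\cR(x)-2D\big)+O(\rho^3),\qquad
dv_h=\big(1-\tfrac{\rho^2}6\Ric_p(x,x)+O(\rho^3)\big)dx .
\end{equation}
In particular,
\begin{equation}\label{vol}
\rho^{-N}|F(B)|_g=|B|_h=|B|\Big(1-\frac{S(p)\rho^2}{6(N+2)}+O(\rho^3)\Big).
\end{equation}
We introduce the constants
\[
\kappa=\frac{m-N+2}{6N},\qquad\alpha=\frac{m+N+2}{3(N+2)},\qquad
\beta=\frac{2m(\mu+1)}{N+2}
\]
and the quadratic form
\[
Q(u)=\int_B\big(|\nabla u|_h^2-\Lambda u^2\big)\,dv_h,\qquad
\text{where }\Lambda=\mu+\kappa S(p)\rho^2 .
\]

\begin{lem}\label{form}
For $|a|=1$ we have $Q(f_a)=\rho^2(\alpha Z_p-\beta D)a\cdot a+O(\rho^3)$.
\end{lem}

\begin{proof}
By \eqref{h} and $\int_BL_a\,dx=0$, the quantity $\rho^{-2}Q(f_a)$ equals
\[
\frac13\int_B\cR(x)\nabla f_a\cdot\nabla f_a\,dx-\frac16\int_B\Ric_p(x,x)L_a\,dx
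-2\int_BD\nabla f_a\cdot\nabla f_a\,dx-\kappa S(p)+O(\rho).
\]
As $\nabla f_a-\frac{\vp(|x|)}{|x|}a$ is parallel to $x$, the first integrand is
$\cR(f(x))a\cdot a$ with $f=(f_1,\dots,f_N)$. The $f_i$ are orthonormal, so its
integral is $\Ric_p(a,a)$. Lemma~\ref{ids} evaluates the other two integrals, and
we obtain
\[
\rho^{-2}Q(f_a)=\alpha\Ric_p(a,a)+\Big(\frac{m}{6(N+2)}-\frac16-\kappa\Big)S(p)
-\beta Da\cdot a+O(\rho).
\]
The coefficient of $S(p)$ is $-\alpha/N$.
\end{proof}

The leading term vanishes for the following choice, which defines our ellipsoids:
\begin{equation}\label{ell}
p=y_0,\qquad D=\frac\alpha\beta Z_{y_0},\qquad
E_\rho:=F(B)=\exp_{y_0}\big(\rho\,e^{\rho^2D}B\big).
\end{equation}

\begin{pro}\label{lower}
For small $\rho$ we have $\mu_2(E_\rho,g)\ge\mu\rho^{-2}+\kappa S(y_0)-C\rho$.
\end{pro}

\begin{proof}
The span of the first two Neumann eigenfunctions of $(B,h)$ contains a function
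$u$ with $\int_Bu\,dx=0$ and $\int_Bu^2dx=1$. It satisfies
\begin{equation}\label{span}
Q(u)\le\big(\mu_2(B,h)-\Lambda\big)\int_Bu^2\,dv_h .
\end{equation}
Write $u=f_a+w$, where $|a|\le1$ and $w$ is orthogonal to $1,f_1,\dots,f_N$ in
$L^2(B,dx)$. The Euclidean form $Q_0(u)=\int_B(|\nabla u|^2-\mu u^2)\,dx$ has $f_a$ in
its kernel, and $Q_0(w)\ge c\|w\|_{H^1}^2$ because $\mu_{N+2}(B)>\mu$. By \eqref{h},
the form $Q-Q_0$ has norm $O(\rho^2)$ on $H^1(B)$. Since $Q(f_a)=O(\rho^3)$ by
Lemma~\ref{form}, expanding $Q(f_a+w)$ gives
\[
Q(u)\ge-C\rho^3-C\rho^2\|w\|_{H^1}+\tfrac c2\|w\|_{H^1}^2\ge-C'\rho^3 .
\]
Together with \eqref{span}, this shows that
$\rho^2\mu_2(E_\rho,g)=\mu_2(B,h)\ge\Lambda-C\rho^3$.
\end{proof}

\section{An upper bound for $\mu_2$ in small geodesic balls}\label{s4}

\begin{pro}\label{upper}
Let $r$ be small, let $\Omega\subset B_g(y_0,r)$ be any domain, and define
$\rho\in(0,r]$ by $V(\rho)=|\Omega|_g$. Then
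$\mu_2(\Omega,g)\le\mu\rho^{-2}+\kappa S(y_0)+Cr$.
\end{pro}

\begin{proof}
We may assume that the injectivity radius exceeds $3r$ on
$\overline{B_g(y_0,2r)}$. Let $p$ minimize
\[
J(y)=\int_\Omega\Gamma\big(d(y,q)/\rho\big)\,dv_g(q),\qquad
\Gamma(t)=\int_0^tG(\tau)\,d\tau,
\]
over this closed ball. If $d(y,y_0)=2r$, then $d(y,q)>r>d(y_0,q)$ for all
$q\in\Omega$, whence $J(y)>J(y_0)$. So $p$ is an interior point. Since $G(0)=0$, the
function $J$ is $C^1$, and $\nabla J(p)=0$.

Use \eqref{chart} with this $p$ and with $D=0$, on the ball
$B^*=\{|x|<3r/\rho\}\supset B$, and let $U=F^{-1}(\Omega)\subset B^*$. The gradient
of $d(\cdot,F(x))$ at $p$ is $-x/|x|$, so $\nabla J(p)=0$ means that
$\int_Uf_i\,dv_h=0$ for all $i$. Applying \eqref{var} to each $f_i$ and summing,
we get
\begin{equation}\label{test}
\big(\rho^2\mu_2(\Omega,g)-\Lambda\big)\int_UG(|x|)^2\,dv_h\le\int_UW\,dv_h,\qquad
W:=\sum_{i=1}^N\big(|\nabla f_i|_h^2-\Lambda f_i^2\big).
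\end{equation}

On $B^*$ we have $h^{-1}=I+O(\rho^2|x|^2)$ and $dv_h\le2\,dx$ by \eqref{normal}.
Moreover, $f_i$ and $|x||\nabla f_i|$ are bounded on $\R^N$, since $f_i$ is
homogeneous of degree zero outside $B$. Thus
\[
|W(x)-H(|x|)|\le C\rho^2\qquad\text{on all of }B^* .
\]
Now $H(|x|)-H(1)$ is positive inside $B$ and negative outside $\overline B$.
Checking the sets $U\setminus B$ and $B\setminus U$ separately, we obtain the
pointwise inequality
\begin{equation}\label{key}
(\mathbf 1_U-\mathbf 1_B)\big(W-H(1)\big)\le\big(C\rho^2-|H(|x|)-H(1)|\big)_+ .
\end{equation}
By \eqref{H}, the right hand side vanishes unless $|x|=1+O(\rho^2)$, so its integral
is $O(\rho^4)$. Hence
\[
\int_UW\,dv_h\le\int_BW\,dv_h+H(1)\big(|U|_h-|B|_h\big)+C\rho^4 .
\]
Here $\int_BW\,dv_h=\sum_iQ(f_i)=O(\rho^3)$ by Lemma~\ref{form}, because $\tr Z_p=0$.
Also $|U|_h=\rho^{-N}V(\rho)$ and $S(p)=S(y_0)+O(r)$, so \eqref{vol}, applied at
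$y_0$ and at $p$, gives $|U|_h-|B|_h=O(r\rho^2)$. The right hand side of
\eqref{test} is therefore at most $Cr\rho^2$. Finally,
\[
\int_UG(|x|)^2\,dv_h\ge G(\tfrac12)^2\big(|U|_h-|\tfrac12B|_h\big)\ge c .
\]
We conclude that
$\rho^2\mu_2(\Omega,g)\le\Lambda+Cr\rho^2\le\mu+\kappa S(y_0)\rho^2+C'r\rho^2$.
\end{proof}

\section{Proof of the main results}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (iii) is contained in Lemma~\ref{const}. If $v=V(\rho)$ or $v=|E_\rho|_g$, then
\eqref{vol} gives $s^2=\rho^2\big(1-\frac{S(y_0)\rho^2}{3N(N+2)}+O(\rho^3)\big)$.
Since $SW_{\R^N}(v)=\mu/s^2$ and $\gamma_N=\frac1{3N(N+2)}-\frac\kappa\mu$, in both
cases
\begin{equation}\label{convert}
\frac{\mu\rho^{-2}+\kappa S(y_0)}{SW_{\R^N}(v)}=1-\big(\gamma_NS(y_0)+O(\rho)\big)s^2 .
\end{equation}
Thus Proposition~\ref{upper} gives \eqref{up} as soon as $Cr\le\e$, while
Proposition~\ref{lower} gives
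\begin{equation}\label{elllow}
\frac{\mu_2(E_\rho,g)}{SW_{\R^N}(v)}\ge1-\big(\gamma_NS(y_0)+C\rho\big)s^2
\qquad\text{for }v=|E_\rho|_g .
\end{equation}
The volume $|E_\rho|_g$ is continuous in $\rho$ and tends to $0$ with $\rho$, so (i)
follows.

For $\rho\le\rho_*:=re^{-\|D\|r^2}$, with $D$ as in \eqref{ell}, we have
$E_\rho\subset B_g(y_0,r)$. Hence \eqref{elllow} proves the inequality in
\eqref{low} for all $v<|E_{\rho_*}|_g$, once $Cr\le\e$. If $Z_{y_0}=0$, then
$|E_{\rho_*}|_g=V(r)$. Otherwise we note that
$\frac\alpha\beta=\frac{m+N+2}{6m(\mu+1)}<\frac1{2N}$, since $m>N\ge2$ and $\mu+1>N$.
By \eqref{vol}, for small $r$,
\[
\frac{|E_{\rho_*}|_g}{V(r)}=1-N\|D\|r^2+O(r^3)\ge1-\|Z_{y_0}\|r^2 .
\]
This proves \eqref{low}. Lastly, the eigenvalues of $\rho e^{\rho^2D}$ increase with
$\rho$ while $\rho$ is small, so $E_\rho\subset E_r\subset B_g(y_0,2r)$ for
$\rho\le r$. The assertion about $E_r$ thus follows from \eqref{elllow} and from
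\eqref{up} with radius $2r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fail}]
(i) Since $Z_{y_0}$ is traceless and nonzero, there is a unit vector $a$ with
$z:=-Z_{y_0}a\cdot a>0$. Let $0<\delta\le1$, and let $\Omega\subset B_g(y_0,r)$ have
volume $v>(1-\delta r^2)V(r)$. Use \eqref{chart} with $p=y_0$, $\rho=r$ and $D=0$.
Then $U=F^{-1}(\Omega)\subset B$ and $|B\setminus U|_h\le C\delta r^2$. The mean
$\bar f$ of $f_a$ over $(U,dv_h)$ is $O(r^2)$, so
\[
\int_U(f_a-\bar f)^2\,dv_h=\int_Uf_a^2\,dv_h+O(r^4)=1+O(r^2).
\]
By \eqref{var} and Lemma~\ref{form},
\[
\big(r^2\mu_2(\Omega,g)-\Lambda\big)\int_U(f_a-\bar f)^2\,dv_h
\le Q(f_a)+C\delta r^2+Cr^4\le\big(-\alpha z+C'(\delta+r)\big)r^2 .
\]
Now apply \eqref{convert} at the volume $V(r)$. As
$SW_{\R^N}(v)\ge SW_{\R^N}(V(r))$ and $s(V(r))=(1+O(r^2))s(v)$, we get
\[
\frac{\mu_2(\Omega,g)}{SW_{\R^N}(v)}\le
1-\Big(\gamma_NS(y_0)+\frac{\alpha z}\mu-C(\delta+r)\Big)s(v)^2 .
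\]
It suffices to take $\e_0=\alpha z/(2\mu)$ and to choose $\delta,r_0$ with
$C(\delta+r_0)\le\e_0$.

(ii) Choose $y\in B_g(y_0,r_0)$ with $S(y)>S(y_0)$, and let
$\e<\min\{\e_0,|\gamma_N|(S(y)-S(y_0))\}$. If $r<r_0$, the lower bound fails for
some $v$ by (i). If $r\ge r_0$, then $B_g(y_0,r)$ contains the small ellipsoids
centered at $y$. By \eqref{elllow} at $y$ and $\gamma_N<0$, these violate the upper
bound.
\end{proof}

\end{document}
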